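\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}

\title{A Short Derivation of the Capacity Asymptotics\\ of Input-Constrained Erasure Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Han determined, up to an $O(\eps^2)$-term, the capacity of a memoryless erasure channel with erasure rate $\eps$ under an arbitrary irreducible finite-type input constraint. We give a short proof of their theorem, using Gibbs' inequality and one system of linear equations. The upper bound applies to all inputs at once, so no optimizer has to be located, and no Hessian or implicit function is involved. For the $(1,\infty)$-RLL constraint, we also give a short proof of their concavity theorem, and we recover the full asymptotics of the first-order Markov capacity and the fact that feedback increases the capacity for small $\eps>0$.
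\end{abstract}

\section{Introduction}\label{intro}

We consider the discrete-time memoryless erasure channel
\begin{equation}\label{channel}
Y_j=X_jE_j,\qquad j\in\mathbb{Z}.
\end{equation}
Here $X=\{X_j\}$ takes values in $\{1,\dots,K\}$, and $\{E_j\}$ is an i.i.d.\ $\{0,1\}$-valued process, independent of $X$, with $P(E_j=0)=\eps<1$. The output symbol $0$ marks an erasure. All logarithms are natural.

A {\em finite-type constraint} $\cS$ is the set of all words having no subword in a given finite list. Its {\em topological order} is the least $m\ge 0$ for which the list can be chosen among words of length at most $m+1$. We assume that $\cS$ is {\em irreducible}: any $u,v\in\cS$ can be joined into a word $uwv\in\cS$. The standard example is the $(1,\infty)$-run-length-limited (RLL) constraint $\cS_0$, where $K=2$ and the word $22$ is forbidden. By an {\em input} we mean a stationary process all of whose words of positive probability lie in $\cS$. The capacity is
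$$
C(\cS,\eps)=\sup_X I(X;Y),\qquad I(X;Y)\triangleq\lim_{N\to\infty}\frac1N I(X_1^N;Y_1^N),
$$
where $X$ ranges over all inputs. Restricting $X$ to $k$-th order Markov chains gives the {\em Markov capacity} $C^{(k)}(\cS,\eps)$.

The noiseless case is classical~\cite{Shannon,Parry}. Let $\lambda$ be the Perron eigenvalue of the adjacency matrix of the constraint, and let $r$ be a positive right eigenvector, indexed by the words of $\cS$ of length $m$. The transition probabilities
\begin{equation}\label{parry}
\hat p(x_0|x_{-m}^{-1})=\frac{r(x_{-m+1}^{0})}{\lambda\, r(x_{-m}^{-1})},\qquad x_{-m}^0\in\cS,
\end{equation}
define an $m$-th order Markov input $\hat X$. It gives positive probability to every word of $\cS$, and
$$
H(\hat X_0|\hat X_{-m}^{-1})=\log\lambda=C(\cS,0).
$$
We write $\hat p$ for probabilities under $\hat X$, and $\hat Y$ for the corresponding output.

The main theorem of Li and Han~\cite[Theorem 3.1]{LiHan}, restated below as Theorem~\ref{main}, expands $C(\cS,\eps)$ around $\eps=0$ with an error $O(\eps^2)$. Their lower bound comes from an infinite series for $I(\hat X;\hat Y)$ and an estimate of its tail. Their upper bound adapts the work of Han and Marcus~\cite{HanMarcus} on the binary symmetric channel. It maximizes a finite-window conditional entropy, keeps the maximizer away from the boundary of the simplex, and then uses a Taylor expansion together with the negative definiteness of the Hessian of conditional entropy.

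Another source of upper bounds is the dual capacity method, in which the output law is replaced by a test distribution; see Vontobel and Arnold~\cite{VA} and Thangaraj~\cite{Thangaraj}. The work closest to ours is that of Mohanan~\cite{Mohanan}, who recovers the linear term for $\cS_0$ in this way and also bounds the quadratic term. His test distributions solve a nonlinear system of balance equations, which he treats by showing that its Jacobian is nonsingular and applying the implicit function theorem.

We also use test distributions, and, like~\cite{LiHan,Mohanan}, we single out the erasure patterns with at most one erasure in a window. The simplification is in the choice of the test distributions. When the window contains an erasure, we predict the next symbol exactly as $\hat X$ would. The resulting loss is linear in the law of the input. When the window contains no erasure, we multiply the predictor of $\hat X$ by a factor $1+t\psi$, chosen to cancel that dependence on the input. This bounds all inputs simultaneously, so neither the local analysis of~\cite{LiHan,HanMarcus} nor the nonlinear system of~\cite{Mohanan} is needed.

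In Section~\ref{key-section}, we carry out the cancellation (Lemma~\ref{key}) and record a formula for $I(X;Y)$ (Lemma~\ref{rate}). In Section~\ref{general-section}, we deduce Theorem~\ref{main}. These two sections contain the entire proof; beyond the noiseless case, they assume only elementary facts about entropy and finite Markov chains.

The last two sections treat the results of~\cite{LiHan} that are specific to $\cS_0$. In Section~\ref{binary-section}, we give a short proof of the concavity of $I(X;Y)$ for first-order Markov inputs and derive the full asymptotics of $C^{(1)}(\cS_0,\eps)$. In Section~\ref{feedback-section}, we compare $C(\cS_0,\eps)$ with the feedback capacity.

\section{A Key Lemma and the Mutual Information Rate}\label{key-section}

Recall Gibbs' inequality: for finite-valued random variables $U,V$ and any conditional probability mass function $q$,
\begin{equation}\label{gibbs}
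H(V|U)\le \EE[-\log q(V|U)],
\end{equation}
with equality when $q$ is the true conditional law. The following lemma says that if a small linear term is added to the conditional entropy, then $\hat X$ remains optimal up to a quadratic error.

\begin{lemma}\label{key}
Let $n>m$, and let $\phi$ be a real function on the words of $\cS$ of length $n+1$. There is $M>0$ such that, for every input $X$ and all $0\le t\le 1/(2M)$,
$$
H(X_0|X_{-n}^{-1})+t\,\EE[\phi(X_{-n}^0)]\le \log\lambda+t\,\EE[\phi(\hat X_{-n}^0)]+M^2t^2.
$$
\end{lemma}

\begin{proof}
Identify a word of $\cS$ of length $n+1$ with the pair $(u,v)$ of its first $n$ and last $n$ symbols. The successive $n$-blocks of $\hat X$ form a Markov chain whose transition matrix $T$ is positive exactly on these pairs. It is irreducible because $\cS$ is. Let $\pi$ be its stationary law. Only constant vectors satisfy $Tg=g$, so the range of $g\mapsto g-Tg$ has codimension one. Since $\pi T=\pi$, this range consists of all vectors of $\pi$-mean zero.

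Put $\mu=\EE[\phi(\hat X_{-n}^0)]$. The vector $u\mapsto\sum_vT(u,v)\phi(u,v)-\mu$ has $\pi$-mean zero, so it equals $g-Tg$ for some $g$. In other words,
$$
\psi(u,v)\triangleq\phi(u,v)-\mu+g(v)-g(u)
\qquad\text{satisfies}\qquad
\sum_vT(u,v)\psi(u,v)=0\quad\text{for all }u.
$$
Choose $M>0$ with $|\psi|\le M$. For $0\le t\le1/(2M)$, the matrix $T(u,v)(1+t\psi(u,v))$ is then stochastic, with the same support as $T$.

Now let $X$ be any input, and write $U=X_{-n}^{-1}$ and $V=X_{-n+1}^0$. We have
\begin{align*}
H(X_0|X_{-n}^{-1})=H(V|U)
&\stackrel{(a)}{\le}\EE[-\log T(U,V)]-\EE[\log(1+t\psi(U,V))]\\
&\stackrel{(b)}{\le}\EE[-\log T(U,V)]-t\,\EE[\psi(U,V)]+M^2t^2\\
&\stackrel{(c)}{=}\log\lambda-t\left(\EE[\phi(X_{-n}^0)]-\mu\right)+M^2t^2.
\end{align*}
Here $(a)$ is (\ref{gibbs}), and $(b)$ uses $\log(1+z)\ge z-z^2$ for $|z|\le1/2$. For $(c)$, note that $T(U,V)=\hat p(X_0|X_{-m}^{-1})$ is given by (\ref{parry}), and that the two $\log r$ terms, like the two $g$ terms, cancel in expectation because $X$ is stationary.
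\end{proof}

\begin{remark}
The passage from $\phi$ to $\psi$ is the Poisson equation device used in the central limit theorem for Markov chains~\cite{GL}. The same linear system appears when the balance equations of~\cite{Mohanan} are linearized. The lemma itself is an elementary form of the known fact that the derivative of pressure is the equilibrium mean~\cite{PP}.
\end{remark}

The next formula is the memoryless case of one in~\cite[Section 2]{LiHan}. We write $[i,j]=\{i,\dots,j\}$ and $X_D=(X_j:j\in D)$.

\begin{lemma}\label{rate}
For every input $X$,
\begin{equation}\label{rate-formula}
I(X;Y)=\lim_{N\to\infty}\sum_{D\subseteq[-N,-1]}(1-\eps)^{|D|+1}\eps^{N-|D|}H(X_0|X_D).
\end{equation}
\end{lemma}

\begin{proof}
Since $E_j$ is independent of $(X,Y_1^{j-1})$, the chain rule gives
$$
I(X_1^N;Y_1^N)=\sum_{j=1}^NI(X_j;Y_j|Y_1^{j-1})=(1-\eps)\sum_{j=1}^NH(X_j|Y_1^{j-1}).
$$
By stationarity the summands are nonincreasing, and $I(X;Y)=(1-\eps)\lim_NH(X_0|Y_{-N}^{-1})$. Observing $Y_{-N}^{-1}$ amounts to observing the set $D$ of unerased times together with $X_D$. This set is independent of $X$ and has law $(1-\eps)^{|D|}\eps^{N-|D|}$, which gives (\ref{rate-formula}).
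\end{proof}

\section{Erasure Channel with a Finite-Type Constraint}\label{general-section}

We can now prove the main theorem of~\cite{LiHan}.

\begin{theorem}\label{main}
Let $\cS$ be an irreducible finite-type constraint of topological order $m$. Then, as $\eps\to0$,
\begin{equation}\label{expansion}
C(\cS,\eps)=C(\cS,0)-\Big\{(m+1)H(\hat X_0|\hat X_{-m}^{-1})-\sum_{i=1}^mH(\hat X_0|\hat X_{-i+1}^{-1},\hat X_{-i-m}^{-i-1})\Big\}\eps+O(\eps^2).
\end{equation}
The same expansion holds for $C^{(k)}(\cS,\eps)$, uniformly in $k\ge m$.
\end{theorem}

\begin{proof}
Let $n=2m+1$, $W=[-n,-1]$ and $W_i=W\setminus\{-i\}$. With $t=\eps/(1-\eps)$, define
$$
J(X)\triangleq(1-\eps)^{n+1}\Big\{H(X_0|X_W)+t\sum_{i=1}^nH(X_0|X_{W_i})\Big\}.
$$

We first compare $I$ with $J$ by grouping the sets $D$ in (\ref{rate-formula}) according to $D\cap W$. The sets with $D\cap W=W$ have total weight $(1-\eps)^{n+1}$, and those with $D\cap W=W_i$ have total weight $(1-\eps)^{n+1}t$. The remaining sets miss at least two points of $W$, and have total weight at most $\binom n2\eps^2$. For every input,
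$$
0\le H(X_0|X_D)\le H(X_0|X_{D\cap W})\le\log K.
$$
For $\hat X$, the middle inequality is an equality when $D\cap W$ is $W$ or $W_i$, by the Markov property, since each of these sets contains $m$ consecutive times. Hence
\begin{equation}\label{IJ}
I(X;Y)\le J(X)+\tbinom n2\eps^2\log K,\qquad I(\hat X;\hat Y)\ge J(\hat X).
\end{equation}

Next, apply Lemma~\ref{key} to
$$
\phi(x_{-n}^0)\triangleq-\sum_{i=1}^n\log\hat p(x_0|x_{W_i}),
$$
which is finite for $x_{-n}^0\in\cS$ and depends on neither $X$ nor $\eps$. For $\eps\le1/(2M+1)$ and every input $X$,
\begin{align*}
J(X)&\stackrel{(a)}{\le}(1-\eps)^{n+1}\left\{H(X_0|X_W)+t\,\EE[\phi(X_{-n}^0)]\right\}\\
&\le(1-\eps)^{n+1}\big\{\log\lambda+t\,\EE[\phi(\hat X_{-n}^0)]+M^2t^2\big\}
\stackrel{(b)}{\le}J(\hat X)+M^2\eps^2,
\end{align*}
where $(a)$ follows from (\ref{gibbs}) and $(b)$ from its equality case. Together with (\ref{IJ}), this shows that for all $k\ge m$,
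$$
J(\hat X)\le C^{(k)}(\cS,\eps)\le C(\cS,\eps)\le J(\hat X)+\left(M^2+\tbinom n2\log K\right)\eps^2.
$$

Finally,
$$
J(\hat X)=\log\lambda-\Big\{(n+1)\log\lambda-\sum_{i=1}^nH(\hat X_0|\hat X_{W_i})\Big\}\eps+O(\eps^2).
$$
By the Markov property, the $i$-th summand equals $\log\lambda$ for $i>m$, and $H(\hat X_0|\hat X_{-i+1}^{-1},\hat X_{-i-m}^{-i-1})$ for $i\le m$. This is (\ref{expansion}).
\end{proof}

\begin{remark}\label{erasure-entropy}
By stationarity and the chain rule, the quantity in braces in (\ref{expansion}) equals
$$
H(\hat X_0^m|\hat X_{-m}^{-1})-H(\hat X_1^m|\hat X_{-m}^{-1})=H(\hat X_0|\hat X_{-m}^{-1},\hat X_1^m).
$$
This is the erasure entropy rate of $\hat X$ in the sense of Verd\'u and Weissman~\cite{VW}, who identified that rate as the information lost per erasure for a fixed source and rare erasures.
\end{remark}

\begin{corollary}\label{rll}
With $\lambda=(1+\sqrt5)/2$, the capacity $C(\cS_0,\eps)$ and each $C^{(k)}(\cS_0,\eps)$, $k\ge1$, are of the form
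$$
\log\lambda-\frac{2\log2}{1+\lambda^2}\,\eps+O(\eps^2).
$$
\end{corollary}

\begin{proof}
Here $m=1$, $\hat p(1|1)=1/\lambda$, $\hat p(2|1)=1/\lambda^2$ and $\hat p(1|2)=1$. A symbol is determined by its neighbors unless both are $1$, and each of the words $111$ and $121$ has probability $1/(1+\lambda^2)$. Now apply Theorem~\ref{main} and Remark~\ref{erasure-entropy}.
\end{proof}

\section{Binary Erasure Channel with the $(1,\infty)$-RLL Constraint}\label{binary-section}

From now on $\lambda=(1+\sqrt5)/2$, and $H_b$ is the binary entropy function. The first-order Markov inputs on $\cS_0$ have transition matrices
$$
\Pi=\begin{bmatrix}1-\theta&\theta\\1&0\end{bmatrix},\qquad0\le\theta\le1.
$$
For such an input, $H(X_0|X_D)$ depends only on $\max D$. Grouping the terms of (\ref{rate-formula}) accordingly gives the series of~\cite{LiHan}:
\begin{equation}\label{series}
I(X;Y)=(1-\eps)^2\sum_{k=1}^\infty\eps^{k-1}f_k(\theta),\qquad f_k(\theta)\triangleq H(X_0|X_{-k}).
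\end{equation}

\subsection{Strict Concavity}

The next result is~\cite[Theorem 4.1]{LiHan}. As in that paper, we treat each $f_k$ separately and distinguish the parity of $k$. The estimates there leave the odd $k$ from $3$ to $65$ to direct computation; the ones below cover every $k$.

\begin{theorem}\label{concavity}
For every $k\ge1$, we have $f_k''<0$ on $(0,1)$. Consequently, for every $\eps\in[0,1)$, $I(X;Y)$ is a strictly concave function of $\theta\in[0,1]$.
\end{theorem}

\begin{proof}
The second claim follows from the first, from (\ref{series}) and from the continuity of each $f_k$ on $[0,1]$. For $k=1$, we have $f_1=H_b(\theta)/(1+\theta)$ and
$$
(1+\theta)^3f_1''=2\log\theta+\Big(1-\frac1\theta\Big)+4\Big(\log\frac1{1-\theta}-\frac1{1-\theta}\Big),
$$
a sum of three negative terms.

Let $k\ge2$ and $s=(-\theta)^{k-1}$. Since $\Pi$ has eigenvalues $1$ and $-\theta$,
$$
u\triangleq P(X_0=2)=\frac{\theta}{1+\theta},\qquad v\triangleq P(X_{-k}=2,X_0=1)=\frac{\theta(1+\theta s)}{(1+\theta)^2}.
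$$
The pair $(X_{-k},X_0)$ takes the values $(1,2)$, $(1,1)$ and $(2,2)$ with probabilities
\begin{equation}\label{joint}
v,\qquad 1-u-v=\frac{1-\theta^2s}{(1+\theta)^2},\qquad u-v=\frac{\theta^2(1-s)}{(1+\theta)^2}.
\end{equation}
Thus $f_k=F(u,v)\triangleq(1-u)H_b(v/(1-u))+uH_b(v/u)$. Conditional entropy is concave in the joint law, so $F$ is concave and
$$
f_k''\le F_u\,u''+F_v\,v''.
$$
The partial derivatives are given by
\begin{align*}
a\triangleq F_u&=\log\frac{u(1-u-v)}{(1-u)(u-v)}=\log\frac{1-\theta^2s}{\theta(1-s)},\\
b\triangleq-F_v&=\log\frac{v^2}{(1-u-v)(u-v)}=\log\Big(1+\frac{(1+\theta)^2s}{(1-s)(1-\theta^2s)}\Big).
\end{align*}
Note that $a>0$, since $1-\theta^2s-\theta(1-s)=(1-\theta)(1+\theta s)>0$, and that $b$ has the sign of $s$. Differentiating $u$ and $v$ twice, we obtain
\begin{equation}\label{second}
(1+\theta)^4f_k''\le-2(1+\theta)a+(4-2\theta-sR)\,b,
\end{equation}
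where
$$
R\triangleq k(k+1)+2(k+1)(k-2)\theta+(k-1)(k-2)\theta^2>0.
$$

\medskip
\noindent{\bf Case 1: $s<0$ or $sR\ge4$.} Both terms on the right of (\ref{second}) are negative.

\medskip
\noindent{\bf Case 2: $0<sR<4$.} Then $k$ is odd, so $k\ge3$. Hence $k(k+1)\ge6(k-1)$ and $(k+1)(k-2)\ge2(k-1)$, which give
$$
R\ge(k-1)(6+4\theta)\ge5(k-1)(1+\theta).
$$
Also $R\ge12$, so $s<1/3$. Therefore
$$
a\ge\log\frac1\theta=\frac{\log(1/s)}{k-1}>\frac1{k-1},\qquad
0<b\le\frac{(1+\theta)^2s}{(1-s)^2}\le\frac94(1+\theta)^2s.
$$
Since $s(4-sR)\le4/R$, it follows that
$$
(4-2\theta-sR)\,b\le\frac{9(1+\theta)^2}{R}\le\frac{9(1+\theta)}{5(k-1)}<2(1+\theta)a,
$$
and (\ref{second}) again gives $f_k''<0$.
\end{proof}

\subsection{Asymptotics to All Orders}

As in~\cite[Theorem 4.2]{LiHan}, concavity and the implicit function theorem yield the full expansion of $C^{(1)}(\cS_0,\eps)$. Below, $[\eps^j]$ extracts the coefficient of $\eps^j$.

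\begin{theorem}
The function (\ref{series}) has a unique maximizer $\theta_{\max}(\eps)$, and both $\theta_{\max}(\eps)$ and $C^{(1)}(\cS_0,\eps)$ are analytic on $[0,1)$. The Taylor coefficients of $\theta_{\max}$ at $0$ are $c_0=1/\lambda^2$ and
$$
c_j=-\frac1{f_1''(c_0)}\,[\eps^j]\sum_{k=1}^{j+1}\eps^{k-1}f_k'(c_0+\dots+c_{j-1}\eps^{j-1}),\qquad j\ge1.
$$
Those of the Markov capacity are
$$
[\eps^j]\,C^{(1)}(\cS_0,\eps)=[\eps^j]\,(1-\eps)^2\sum_{k=1}^{j+1}\eps^{k-1}f_k(c_0+\dots+c_j\eps^j).
$$
\end{theorem}

\begin{proof}
The function (\ref{series}) is strictly concave and vanishes at $\theta=0$ and $\theta=1$. Its maximizer is therefore its unique critical point in $(0,1)$, which for $\eps=0$ is the parameter $1/\lambda^2$ of $\hat X$.

By (\ref{joint}), for $k\ge2$ the function $f_k$ is one fixed polynomial in $\theta$, $s$, $1/(1+\theta)$ and the logarithms of $\theta$, $1+\theta$, $1-s$, $1+\theta s$ and $1-\theta^2s$, where $|s|\le|\theta|$. So these functions, and also $f_1$, are analytic on $\{|\theta|<1,\ \operatorname{Re}\theta>0\}$ and bounded on its compact subsets uniformly in $k$. Hence (\ref{series}) is jointly analytic there for $|\eps|<1$, and may be differentiated termwise. By Theorem~\ref{concavity}, its second $\theta$-derivative is negative for $\theta\in(0,1)$ and $\eps\in[0,1)$. The analytic implicit function theorem now gives the analyticity claims.

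In the coefficient of $\eps^j$ in the identity $\sum_k\eps^{k-1}f_k'(\theta_{\max}(\eps))=0$, the number $c_j$ occurs only in the term $f_1''(c_0)c_j$. This gives the recursion, and substitution into (\ref{series}) gives the last formula.
\end{proof}

\section{Comparison with the Feedback Capacity}\label{feedback-section}

Sabag, Permuter and Kashyap~\cite{SPK} proved that the feedback capacity of (\ref{channel}) under the constraint $\cS_0$ is
\begin{equation}\label{fb}
C_{FB}(\cS_0,\eps)=\max_{0\le p\le1/2}\frac{H_b(p)}{p+1/(1-\eps)}.
\end{equation}
The following conclusion of~\cite{LiHan}, also obtained by Thangaraj~\cite{Thangaraj}, needs only one value of $p$.

\begin{theorem}
For all sufficiently small $\eps>0$, we have $C_{FB}(\cS_0,\eps)>C(\cS_0,\eps)$.
\end{theorem}

\begin{proof}
Take $p=1/\lambda^2$ in (\ref{fb}). Since $H_b(p)/(1+p)=H(\hat X_0|\hat X_{-1})=\log\lambda$, we obtain
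$$
C_{FB}(\cS_0,\eps)\ge\log\lambda-\frac{\lambda^2\log\lambda}{1+\lambda^2}\,\eps+O(\eps^2).
$$
As $\lambda^2<e$, we have $\lambda^2\log\lambda<e/2<2\log2$, and the theorem follows from Corollary~\ref{rll}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GL} M.~I.~Gordin and B.~A.~Lif\v{s}ic, ``The central limit theorem for stationary Markov processes,'' {\em Soviet Math. Dokl.}, vol.~19, pp.~392--394, 1978.

\bibitem{HanMarcus} G.~Han and B.~Marcus, ``Asymptotics of input-constrained binary symmetric channel capacity,'' {\em Ann. Appl. Probab.}, vol.~19, no.~3, pp.~1063--1091, 2009.

\bibitem{LiHan} Y.~Li and G.~Han, ``Asymptotics of input-constrained erasure channel capacity,'' {\em IEEE Trans. Inf. Theory}, vol.~64, no.~1, pp.~148--162, 2018. Theorem numbers refer to arXiv:1605.02175.

\bibitem{Mohanan} A.~Mohanan, ``Small-erasure expansions of dual bounds for the $(1,\infty)$-constrained BEC,'' preprint, arXiv:2612.50966.

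\bibitem{Parry} W.~Parry, ``Intrinsic Markov chains,'' {\em Trans. Amer. Math. Soc.}, vol.~112, pp.~55--66, 1964.

\bibitem{PP} W.~Parry and M.~Pollicott, {\em Zeta Functions and the Periodic Orbit Structure of Hyperbolic Dynamics}, Ast\'erisque, vol.~187--188, 1990.

\bibitem{SPK} O.~Sabag, H.~H.~Permuter and N.~Kashyap, ``The feedback capacity of the binary erasure channel with a no-consecutive-ones input constraint,'' {\em IEEE Trans. Inf. Theory}, vol.~62, no.~1, pp.~8--22, 2016.

\bibitem{Shannon} C.~E.~Shannon, ``A mathematical theory of communication,'' {\em Bell Syst. Tech. J.}, vol.~27, pp.~379--423, 623--656, 1948.

\bibitem{Thangaraj} A.~Thangaraj, ``Dual capacity upper bounds for noisy runlength constrained channels,'' {\em IEEE Trans. Inf. Theory}, vol.~63, no.~11, pp.~7052--7065, 2017.

\bibitem{VW} S.~Verd\'u and T.~Weissman, ``The information lost in erasures,'' {\em IEEE Trans. Inf. Theory}, vol.~54, no.~11, pp.~5030--5058, 2008.

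\bibitem{VA} P.~O.~Vontobel and D.~M.~Arnold, ``An upper bound on the capacity of channels with memory and constraint input,'' in {\em Proc. IEEE Information Theory Workshop}, pp.~147--149, 2001.

\end{thebibliography}

\end{document}
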